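# Frozen and resonant tunneling of an arbitrary number of mass-imbalanced fermions in a double-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two fermionic components of different mass, prepared in opposite wells of a one-dimensional trap, are analyzed for any number of particles $N$ and any contact coupling $g$ in the limit of a thin barrier of large strength $\lambda$. Away from resonances we prove that the evolution is that of a two-level system, uniformly in time, and that exchanging the clouds takes a time of at least $\lambda^{N-o(1)}$. The resonant couplings form a discrete set, except for an explicit list of mass ratios at which no repulsion stops the flow. On the attractive side, the number of resonant level crossings grows as $|g|^{2N-2}$ with an explicit coefficient. On the repulsive side there are no resonances for $N\le3$, but they appear at every mass ratio in larger systems. For the $^6$Li–$^{40}$K mixture six atoms suffice. The monotonic suppression of tunneling by repulsion, suggested by earlier numerical work, therefore does not hold in general.

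## 1. Introduction

Ultra-cold fermions can now be prepared with a prescribed number of atoms [1], also in a pair of tunnel-coupled wells [2]. Mixtures of different elements, such as Li–K and Dy–K [3], add the mass ratio to the available parameters. A basic question for such systems is whether two clouds, loaded into opposite wells, will pass through each other.

For bosons, interactions can trap a cloud in one well [4]. The flow is restored when they bring a higher band into resonance, which was found numerically for a few repulsive bosons [5]. For two attracting atoms, resonances with molecules in excited center-of-mass states are also well known [6, 7].

For fermions, separated clouds of equal mass were studied in [8], and mass-imbalanced mixtures released from one well in [9]. The closest work is that of Nandy and Sowiński [10], who diagonalized the Hamiltonian for up to six particles. They observed that interactions typically freeze separated clouds, leaving about two eigenstates in the evolution. They found resonances for attractions, which become dense as $N$ grows, and monotonic suppression for repulsions. They concluded that this picture is set by the type of initial state rather than by the particle numbers. To our knowledge, none of these statements has been proved, and the resonances have not been characterized for general $N$.

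Here we treat the model of [10] analytically in the high-barrier limit, with all bands included and without expanding in $g$. We establish the two-level dynamics for every $N$ (Theorem 1) and give a criterion for a resonance to carry a current (Theorem 2). We then find all mass ratios for which freezing fails at every coupling (Theorem 3), show that repulsive resonances exist (Theorem 4), and count the attractive ones (Theorem 5).

## 2. The Model

We take $N_\downarrow\ge1$ fermions of mass $1$ and $N_\uparrow\ge1$ fermions of mass $\mu\ge1$, with $N=N_\downarrow+N_\uparrow$. In the oscillator units of the light component,

$$
H=\sum_{i=1}^N\Big[-\frac{\partial_i^2}{2m_i}+\frac{m_ix_i^2}{2}+V(x_i)\Big]+g\sum_{i\in\downarrow,\,k\in\uparrow}\delta(x_i-x_k),\qquad V(x)=\frac{\lambda}{\sqrt\pi\beta}e^{-x^2/\beta^2}. \tag{1}
$$

We let $\lambda\to\infty$ with $\lambda\beta\le b$ for a fixed $b$. The point barrier $V=\lambda\delta(x)$ is included as $\beta=0$; the parameters of [10] have $\lambda\beta=0.8$. Positive constants $C,c$ may depend on the particle numbers, $\mu$, $g$ and $b$, but not on $\lambda$ or on time.

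Let $H_\infty$ be the Hamiltonian with $V$ replaced by a node at $x=0$. It splits into sectors with fixed occupations of the wells (compare [11]). In one well the orbitals $\varphi_j$ have energies $\varepsilon_j=2j+3/2$, $j\ge0$, for both masses. A Fermi sea of $n$ particles thus has energy $e(n)=n^2+n/2$.

Let $|A\rangle=|\mathbf N_\downarrow;\mathbf N_\uparrow\rangle$ consist of the light sea in the left well and the heavy sea in the right well, and let $|B\rangle$ be its mirror image. Each is the simple ground state of its sector, with energy

$$E_0=e(N_\downarrow)+e(N_\uparrow).$$

In every other sector some well contains both components, and we call these sectors *mixed*. A coupling $g$ is *resonant* if $H_\infty(g)$ has the eigenvalue $E_0$ in a mixed sector.

The contact term is a non-negative form, infinitesimally bounded by the kinetic energy. Hence the eigenvalues of $H_\infty(g)$, and of each well separately, can be arranged into analytic non-decreasing functions of $g$ [12]. Such a level is either strictly increasing or constant; in the latter case we call it *dark*. Only finitely many levels reach $E_0$ in a bounded interval of $g$. The resonant couplings therefore form a discrete set, unless a mixed sector has a dark level at $E_0$.

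As in [10], the initial state $|\mathtt{ini}\rangle$ is the finite-barrier counterpart of $|A\rangle$, built from the left and right combinations of the single-particle doublets. We monitor the entanglement entropy $S(t)$ between the components and the number of contributing eigenstates,

$$\kappa=\Big(\sum_n|\langle E_n|\mathtt{ini}\rangle|^4\Big)^{-1},$$

where the eigenstates are chosen with definite parity.

## 3. The Method

We estimate $K=e^{-H}$ by the Feynman–Kac formula, in which point interactions are represented by local times [13]. Since $K$ and $H$ have the same eigenvectors, this also controls the real-time evolution.

### 3.1. Cost of crossing the barrier

Let $X$ be a Brownian path on $[0,s]$, started at $x$, with variance $1/m$ per unit time. Put $w=\exp(-\int_0^sV(X_t)\,dt)$. Let $w^\infty$ be the indicator that $X$ avoids $0$.

**Lemma.** *For $0<s\le1$, one has $\sup_x\mathbb E_x|w-w^\infty|\le C/(\lambda\sqrt s)$.*

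*Proof.* Let $L^a$ be the local time at $a$, and let $\nu(da)=V(a)\,da/\lambda$, which is a probability measure. Then $w=\exp(-\lambda\int L^a\,\nu(da))$.

On paths that hit $0$ we use Jensen's inequality, $w\le\int e^{-\lambda L^a}\nu(da)$. The variable $L^a$ has density at most $C/\sqrt s$ on $(0,\infty)$, and the running extrema of $X$ obey the same density bound. A path that hits $0$ but not $a$ has an extremum between these two points. These paths therefore contribute at most $C(\lambda^{-1}+\beta)/\sqrt s$ in total.

On paths that avoid $0$ we use $1-w\le\lambda\int L^a\nu(da)$. The heat kernel killed at $0$ obeys $p_t(x,a)\le C|a|/t$ and $\int_0^\infty p_t(x,a)\,dt\le2m|a|$. Splitting the time integral at $s/2$ gives

$$\mathbb E_x[L^aw^\infty]\le\int_0^sp_t(x,a)\frac{C|a|}{\sqrt{s-t}}\,dt\le\frac{Ca^2}{\sqrt s}.$$

These paths contribute at most $C\lambda\beta^2/\sqrt s$. Since $\beta\le b/\lambda$, the claim follows. ∎

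For $N$ independent paths on $[0,1]$, the weight defining $K$ is $Y\prod_iw_i$, where $Y$ contains the harmonic trap and the interactions. For $g\ge0$ we have $Y\le1$. For $g<0$ all moments of $Y$ are bounded uniformly in the starting point, because local times have Gaussian tails. Set

$$\delta=\lambda^{-1}\quad(g\ge0),\qquad\qquad\delta=\lambda^{-1+\epsilon}\quad(g<0),$$

where $\epsilon\in(0,1)$ is arbitrary and fixed, and constants may depend on it. Let $\Pi_d$ project on configurations in which exactly $d$ particles are outside their initial wells. With $K_\infty=e^{-H_\infty}$,

$$\|K-K_\infty\|\le C\delta,\qquad\|\Pi_dK\Pi_{d'}\|\le C\delta^{|d-d'|}. \tag{2}$$

Indeed, by the Schur test, an operator whose path weight is dominated by a time-reversal invariant $W\ge0$ has norm at most $\sup\mathbb E\,W$. For the first bound we use $|\prod w_i-\prod w_i^\infty|\le\sum|w_i-w_i^\infty|$. For the second, at least $|d-d'|$ paths hit $0$, and on each of them $w_i=|w_i-w_i^\infty|$. The Lemma and independence now give (2) for $g\ge0$. For $g<0$ we first use $\mathbb E[YD]\le(\mathbb EY^{1/\epsilon})^\epsilon(\mathbb ED)^{1-\epsilon}$, valid for $0\le D\le1$.

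Applied to one particle, (2) shows that each doublet and its energies converge at the rate $1/\lambda$. In particular $|\mathtt{ini}\rangle=|A\rangle+O(1/\lambda)$.

### 3.2. Dynamics away from resonances

**Theorem 1.** *If $g$ is not resonant, there are real numbers $\bar E$ and $\Delta$ such that, for all $t$,*

$$e^{-iHt}|\mathtt{ini}\rangle=e^{-i\bar Et}\Big(\cos\tfrac{\Delta t}2\,|A\rangle+i\sin\tfrac{\Delta t}2\,|B\rangle\Big)+O(\delta),\qquad|\Delta|\le C\delta^N. \tag{3}$$

*Moreover $\kappa=2+O(\delta)$. Uniformly in $t$, $S(t)=-p\ln p-(1-p)\ln(1-p)+o(1)$, where $p=\sin^2(\Delta t/2)$.*

*Proof.* The eigenvalue $k_0=e^{-E_0}$ of $K_\infty$ is isolated, with eigenspace spanned by $|A\rangle$ and $|B\rangle$. Fix a small circle around it. By (2) and parity, $K$ has exactly two eigenvalues $k_\pm=e^{-E_\pm}$ inside the circle, with eigenvectors

$$|\psi_\pm\rangle=(|A\rangle\pm|B\rangle)/\sqrt2+O(\delta).$$

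This gives the value of $\kappa$ and the form of the state, with $\Delta=E_--E_+$.

To bound $\Delta$ we use a Combes–Thomas weight [14], here in the number of transferred particles. Let $T=\sum_d(c_0/\delta)^d\Pi_d$, with $\delta\le c_0\le1$. Since $K_\infty$ commutes with $T$, (2) gives

$$\|TKT^{-1}-K_\infty\|\le C(\delta+c_0).$$

For a small fixed $c_0$, the resolvent of $TKT^{-1}$ is thus uniformly bounded on the circle. The states $|A\rangle$ and $|B\rangle$ have $d=0$ and $d=N$, so on the circle

$$|\langle B|(K-z)^{-1}|A\rangle|\le C(\delta/c_0)^N.$$

Multiplying by $z-k_-$ and integrating, we get $(k_+-k_-)\langle B|\psi_+\rangle\langle\psi_+|A\rangle=O(\delta^N)$. The product of overlaps tends to $1/2$, so $|\Delta|\le C\delta^N$.

Finally, the conserved mean energy is bounded in $\lambda$. By the form bound on the contact term, it bounds the oscillator energy of the light component at all times. Under such a constraint the entropy is uniformly continuous in trace norm [15]. The leading term of (3) is already a Schmidt decomposition, with weights $p$ and $1-p$. ∎

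Thus the clouds stay in place and unentangled for $t\ll\delta^{-N}$. Mixed sectors never acquire a probability larger than $O(\delta^2)$. For $N=2$ the bound matches the scaling of the estimate $t_{0\downarrow}t_{0\uparrow}/|g|$ in [10].

### 3.3. Dynamics at a resonance

A level crossing need not affect the motion. We call a resonance *active* if there are $\tau,c>0$ such that, for all large $\lambda$,

$$\|\Pi_1e^{-iH\tau\lambda}|\mathtt{ini}\rangle\|^2\ge c\qquad\text{and}\qquad\kappa\ge2+c. \tag{4}$$

Consider one particle (coordinate $x$, mass $m$) leaving a sea of $M$ particles. It enters the well that holds the other component, whose $n$ particles have coordinates $y$ and Fermi-sea wave function $f(y)$. By mirror symmetry we take this to be the right well. Let $h(g)$ be the Hamiltonian of these $1+n$ particles on the half-line.

**Theorem 2.** *Let $g\ge0$. Suppose that for some $0\le j\le M-1$ the operator $h(g)$ has a real normalized eigenfunction $\Phi$ with energy $e(n)+\varepsilon_j$, and that*

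$$\Gamma=\int\partial_x\Phi(0,y)f(y)\,dy\ne0.$$

*Then $g$ is an active resonance.*

*Proof.* Let $|R\rangle$ be the state with $\Phi$ in the right well and, in the left well, the sea with orbital $j$ emptied. It has energy $E_0$. The main task is to show that

$$|\langle R|K|A\rangle|\ge c/\lambda. \tag{5}$$

*Step 1: reduction.* By antisymmetry we may single out the particle that crosses. Replacing $w_i$ by $w_i^\infty$ for all other particles costs $O(\lambda^{-2})$, by the argument for (2). The $M-1$ particles that remain on the left then interact with nothing and can be integrated out. This selects the orbital $j$:

$$\langle R|K|A\rangle=\pm e^{-e(M)+\varepsilon_j}I+O(\lambda^{-2}),\qquad I=\langle\tilde\varphi f|e^{-\tilde H}|\Phi\rangle.$$

In $\tilde H$ the particle $x$ sees the barrier $V$, while the particles $y$ are confined to the right well. The function $\tilde\varphi$ is the odd member of the $j$th doublet, restricted to $x<0$ and normalized there. It differs from $\varphi_j(-x)$ by $O(1/\lambda)$, so using it in place of $\varphi_j(-x)$ also costs $O(\lambda^{-2})$. Its energy is $\tilde\varepsilon=\varepsilon_j+O(1/\lambda)$.

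*Step 2: a flux identity.* Extend $\Phi$ by zero to $x<0$. Domination by the free Dirichlet heat kernel shows that $\Phi$ is bounded and that $|\Phi|\le C|x|$. Put $E'=e(n)+\tilde\varepsilon$ and

$$u(s,x)=\int f(y)\,(e^{-s\tilde H}\Phi)(x,y)\,dy,\qquad U(x)=\int_0^1e^{sE'}u(s,x)\,ds.$$

Integrating the heat equation over $y$ and $s$ gives

$$\frac{U''}{2m}-\Big(V+\frac{mx^2}2-\tilde\varepsilon\Big)U=e^{E'}u(1,x)-u(0,x)+\rho(x). \tag{6}$$

Here $\rho$ comes from the contact term and vanishes for $x<0$. Since $|e^{-s\tilde H}\Phi|\le\|\Phi\|_\infty$, both $U$ and the right-hand side of (6) are bounded uniformly in $\lambda$. Multiplying by $\tilde\varphi$ and integrating over $x<0$, we find

$$e^{E'}I=-\tilde\varphi'(0)\,U(0)/2m. \tag{7}$$

*Step 3: the two factors.* We use $\int_0^\infty(z+1/\lambda)V(z)\,dz\le b+1$. Gronwall's inequality for $|\tilde\varphi(x)/x|$ gives $|\tilde\varphi(x)|\le C|\tilde\varphi'(0)|$ on $[-1,0]$. The norm of $\tilde\varphi$ on this interval has a non-zero limit, so $|\tilde\varphi'(0)|\ge c$.

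By the Lemma, $U(x)=\int\Phi(x,y)f(y)\,dy+O(1/\lambda)$ uniformly in $x$. Let $U_e(x)=U(x)+U(-x)$ and $\eta=\lambda^{-1/2}$. Dominated convergence gives $U_e(\eta)=\eta(\Gamma+o(1))$. On the other hand, (6) implies for $0\le x\le1$

$$U_e(x)=2U(0)+2m\int_0^x(x-z)V(z)U_e(z)\,dz+O(x^2).$$

For $\beta=0$ the integral includes half of the point mass. Gronwall's inequality for $|U_e(x)|/(x+1/\lambda)$ yields $|U_e(\eta)|\le C\eta\,(\lambda|U(0)|+\eta)$. Hence $|U(0)|\ge c/\lambda$, and (7) proves (5).

*Step 4: evolution.* Let $P$ project on the eigenvectors of $H$ whose energies tend to $E_0$. By (2), $\|(H-E_0)P\|$, $\|(1-P)A\|$ and $\|(1-P)R\|$ are all $O(1/\lambda)$. Since $\langle R|A\rangle=0$,

$$\langle R|K|A\rangle=-k_0\langle R|(H-E_0)P|A\rangle+O(\lambda^{-2}).$$

Expanding the evolution on the range of $P$ and using (5), we obtain

$$|\langle R|e^{-iH\tau\lambda}|\mathtt{ini}\rangle|\ge c\tau-C\tau^2-C/\lambda.$$

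A small $\tau$ gives the first part of (4).

Each parity sector carries weight $1/2+o(1)$, so $\kappa\ge2-o(1)$. If $\kappa\to2$ along some sequence of $\lambda$, each of $(|A\rangle\pm|B\rangle)/\sqrt2$ would be within $o(1)$ of an eigenvector. The state would then stay close to the span of $|A\rangle$ and $|B\rangle$ at all times, contradicting the first part. ∎

## 4. Two- and three-particle systems

We first describe one light and one heavy particle sharing a well. In the coordinates $u=x_\downarrow$, $v=\sqrt\mu\,x_\uparrow$ they form an isotropic oscillator in a quadrant. The contact line makes the angle

$$\theta=\arctan\sqrt\mu$$

with the $u$ axis. At $g=0$ the levels are $3,5,5,7,\dots$. As $g\to\infty$ they rise to the Dirichlet levels of the two wedges,

$$1+\frac{k\pi}{\theta}+2r\qquad\text{and}\qquad1+\frac{k\pi}{\pi/2-\theta}+2r,\qquad k\ge1,\ r\ge0. \tag{8}$$

The dark levels follow from a reflection argument, familiar from hard-core particles of unequal mass [16]. By the Hellmann–Feynman theorem, a dark level has an eigenfunction at $g=0$ that vanishes on the contact set. Conversely, such a function is an eigenfunction for every $g$. It is a polynomial times a Gaussian, so it vanishes on the whole contact hyperplane. Its even part under reflection in this hyperplane is an analytic eigenfunction with zero Cauchy data, and hence vanishes.

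A dark function is therefore odd under all reflections generated by the walls, the contact hyperplanes and the exchanges of identical fermions. A non-zero polynomial vanishes on only finitely many hyperplanes. Thus **all angles between these mirrors are rational multiples of $\pi$**. This holds for any number of particles in the well.

For the pair it means that $\theta=k\pi/2\ell$ with coprime integers $k<\ell$. The mirrors then lie at all multiples of $\pi/2\ell$. The dark energies are $2\ell+1,2\ell+3,\dots$, and the lowest dark function is

$$\Phi\propto\mathrm{Im}\,(u+iv)^{2\ell}\,e^{-(u^2+v^2)/2}. \tag{9}$$

The value $\ell=2$ corresponds to $\mu=1$, and $\ell=3$ to $\mu=3$. Interaction-independent pair states at mass ratio $3$ were found for a box in [17].

It follows that *for $\mu>1$ and $N\le3$ no $g>0$ is resonant*. If all particles share a well, the ground energy equals $E_0$ at $g=0$. It increases strictly, because a product of two Fermi seas does not vanish on the contact set. This settles $N=2$.

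For $N=3$ we have $E_0=13/2$. The remaining mixed sectors contain a pair and a lone particle of energy $\varepsilon_j$, so the pair would need the energy $5-2j$. For $g>0$ its ground level lies strictly between $3$ and $1+\pi/\theta\le5$. Its other levels exceed $5$, since a dark level at $5$ requires $\mu=1$. Theorem 1 therefore applies at every repulsion, in agreement with [10].

## 5. Four-particle system

Two new effects appear at $N=4$. First, *the state $|\mathbf2;\mathbf2\rangle$ has a resonant $g>0$ whenever $1<\mu<3+2\sqrt2$*, a range that includes Dy–K.

To see this, put one pair in each well, and add the first and third lowest pair levels. At $g=0$ the sum is $8$, below $E_0=10$. Let $\nu_1=\pi/\theta$ and $\nu_2=\min\{2\pi/\theta,\ \pi/(\pi/2-\theta)\}$. Since $\nu_2\le2\nu_1\le\nu_1+4$, at most two of the levels (8) lie below $1+\nu_2$. At $g=\infty$ the sum is thus at least $2+\nu_1+\nu_2$. This exceeds $10$ for $\pi/4<\theta<3\pi/8$, which is the stated range, and the claim follows by continuity.

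Second, at $\mu=3$ the states $|\mathbf3;\mathbf1\rangle$ and $|\mathbf1;\mathbf3\rangle$ are not frozen by any repulsion. This is the first case of a complete classification.

**Theorem 3.** *Let $\mu>1$. The resonant couplings form a discrete set unless*

$$\min(N_\downarrow,N_\uparrow)=1\quad\text{and}\quad\mu=\tan^2\frac{k\pi}{2\ell}\ \text{ with coprime }k<\ell,\quad3\le\ell\le N-1. \tag{10}$$

*If (10) holds, every $g\ge0$ is an active resonance. The only rational mass ratio allowed by (10) is $3$.*

*Proof.* A level of $H_\infty$ is a sum of two non-decreasing one-well levels, so it is dark only if both are.

Suppose that a well holding both components and at least three particles has a dark level. Two of these particles are identical. Let $\phi$ be the angle between their exchange mirror and a contact hyperplane of one of them. Then $\cos\phi=\sin\theta/\sqrt2$ if they are light, and $\cos\phi=\cos\theta/\sqrt2$ if they are heavy. Thus

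$$2\cos2\phi=-1\mp\cos2\theta.$$

By Section 4, both $\theta$ and $\phi$ are rational multiples of $\pi$. The left side is then an algebraic integer, and hence so is $\cos2\theta$. All conjugates of $\cos2\theta$ lie in $[-1,1]$, and $|\cos2\theta|<1$. Their product is an integer of modulus less than one, so it is zero. This forces $\cos2\theta=0$, that is $\mu=1$, which is excluded.

In a dark mixed level, each well therefore holds either one pair with $\ell\ge3$ or at most one component. Two pairs have energy at least $14$, above $E_0=10$. A single pair requires $\min(N_\downarrow,N_\uparrow)=1$. The energy is then at least $e(N-2)+2\ell+1$, while $E_0=e(N-2)+2N-1$. Hence $\ell\le N-1$, which is (10).

Conversely, assume (10). Apply Theorem 2 with $M=N-1$, $n=1$, $j=\ell-1$ and the function (9), whose energy is $2\ell+1=e(1)+\varepsilon_j$. On either wall its normal derivative is a non-zero multiple of $y^{2\ell-1}$ times a Gaussian. Since $f=\varphi_0$ is positive, $\Gamma\ne0$.

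Finally, if $\mu$ is rational, so is $2\cos2\theta=2(1-\mu)/(1+\mu)\in(-2,0)$. Being an algebraic integer, it equals $-1$, so $\mu=3$. ∎

In particular, for $\mu=40/6$ Theorem 1 holds for all particle numbers outside a discrete set of couplings.

## 6. Dynamics of more than four particles

### 6.1. Repulsive resonances

A particle near the top of its own sea carries spare kinetic energy, which can pay for the repulsion in the other well. We now show that the two energies do match at some coupling.

**Theorem 4.** *Let one component, light or heavy, have $M\ge2$ particles, and let the other have $n$. For every integer $j$ with*

$$1\le j\le M-1,\qquad j<\frac n\mu-\frac14\Big(1-\frac1\mu\Big),$$

*there is an active resonance $g_j>0$, and these couplings are distinct. In particular, one exists whenever $n>(5\mu-1)/4$. For $\mu=40/6$, one exists also for four light and any $M\ge2$ heavy particles.*

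*Proof.* Let $\mathcal E(g)$ be the ground energy of $h(g)$. For $y_1<\dots<y_n$, both its eigenfunction $\Phi$ and $f$ can be taken positive. Hopf's boundary lemma gives $\partial_x\Phi(0,y)>0$ there, so $\Gamma\ne0$.

The function $\mathcal E(g)$ increases continuously and strictly from $e(n)+\varepsilon_0$. Its limit $\mathcal E(\infty)$ is the smallest Dirichlet ground energy among the chambers with a fixed order of the $n+1$ particles. By Theorem 2, it suffices to prove

$$D:=\mathcal E(\infty)-e(n)-\varepsilon_0>2j.$$

*A supersolution.* Let $\sigma\in\{\mu,1/\mu\}$ be the mass of a particle $y_i$ divided by that of $x$. The kinetic energy is a negative multiple of $\mathcal L=\sum_i\partial_{y_i}^2+\sigma\partial_x^2$. We use

$$F=x^a\prod_iy_i^\gamma\,|y_i^2-x^2|^s\prod_{i<k}|y_i^2-y_k^2|,$$

a form suggested by the deformed Calogero–Moser systems [18].

Suppose $\mathcal LF\le0$ in a chamber. Then $F$ times the oscillator Gaussian is a positive supersolution at the energy $\deg F+(n+1)/2$. By Barta's inequality [19], this energy is a lower bound for the chamber. It exceeds $e(n)+\varepsilon_0$ by

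$$a-1+n(\gamma+2s-1). \tag{11}$$

Put $\zeta_i=x^2/(y_i^2-x^2)$, $Z=\sum\zeta_i$ and $Q=\sum\zeta_i^2$. The last product in $F$ is harmonic, so $x^2\mathcal LF/F$ has three parts:

- The $y_i$ derivatives of the first product give $\sum_i\big[\gamma(\gamma-1)\frac{\zeta_i}{1+\zeta_i}+2s(1+2\gamma)\zeta_i+4s(s-1)\zeta_i(1+\zeta_i)\big]$.
- The cross terms between the two products give $-4s(Z^2-Q)$.
- The $x$ derivatives give $\sigma\big[(a-2sZ)^2-a-2sZ-4sQ\big]$.

Their sum is

$$
\begin{aligned}
\frac{x^2\mathcal LF}{F}={}&4s(s-\sigma)Q-4s(1-s\sigma)Z^2+2s\big[2\gamma+2s-1-\sigma(2a+1)\big]Z\\
&+\sigma a(a-1)+\gamma(\gamma-1)\sum_i\frac{\zeta_i}{1+\zeta_i}.
\end{aligned}\tag{12}
$$

*General mass ratio.* Choose $\gamma=1$, $s=1/\mu$ and $a=(1+s)/2$. Then (12) equals

$$-s(1-s^2)\big(2Z-\tfrac12\big)^2\quad(\sigma=1/\mu),\qquad-(1-s^2)\Big[4\sum_i\zeta_i(1+\zeta_i)+\frac\mu4\Big]\quad(\sigma=\mu).$$

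Each $\zeta_i$ is either positive or less than $-1$, so both expressions are non-positive in every chamber. By (11),

$$D\ge\frac{2n}\mu-\frac12\Big(1-\frac1\mu\Big).$$

This proves the general statement.

*Four lithium atoms and one potassium atom.* Now $n=4$, $\mu=20/3$ and $\sigma=3/20$. We need $\mathcal E(\infty)>e(4)+\varepsilon_1=21.5$. Let $k$ be the number of light particles between the wall and $x$.

For $k=0$ all $\zeta_i$ are positive. Hence $Q\le Z^2$ and $\sum\zeta_i/(1+\zeta_i)\le Z$. With $s=a=1$ and $\gamma=-0.45$, expression (12) is at most $(-0.7+0.6525)Z<0$. By (11) the energy is at least $19.5+2.2=21.7$.

For $k\ge1$, write $y=x+y'$ for the outer particles and use $y^2\ge x^2+y'^2$. At fixed $x$, their energy is at least $e(4-k)+(4-k)x^2/2$.

If $k=1$, there remains a pair in the wedge $0<y<x$, whose opening angle in mass-scaled coordinates is $\arctan\sqrt{3/20}<0.37$. In this wedge

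$$y^2+(\mu+3)x^2\ge\omega^2(y^2+\mu x^2),\qquad\omega^2=\frac{\mu+4}{\mu+1}=\frac{32}{23}.$$

By (8), rescaled to the frequency $\omega$, the energy is at least $10.5+\omega(1+\pi/0.37)>21.6$.

If $k\ge2$, the inner particles have kinetic energy at least $\pi^2q/2x^2$, where $q=1^2+\dots+k^2$. Together with $\mu x^2/2$, this is at least $\pi\sqrt{\mu q}$. The energy therefore exceeds $18+e(2)=23$ for $k=2$, and $30$ for $k\ge3$. ∎

The last case includes the six-atom Li–K state $|\mathbf4;\mathbf2\rangle$. At $g_1$ a particle crosses with finite probability within a time of order $\lambda$. At all other couplings close enough to $g_1$, on either side, Theorems 1 and 3 show that the clouds stay frozen for $t\ll\lambda^6$. The suppression of tunneling is thus not monotonic in the repulsion. For balanced clouds of $n$ particles each and fixed $\mu$, the number of active repulsive resonances grows at least linearly with $n$.

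### 6.2. Attractive resonances

Let $\mathcal R(G)$ be the number of levels of $H_\infty(g)$, counted with multiplicity, that cross $E_0$ for $-G<g<0$. The binding energy of a free dimer at $g=-G$ is $E_b=\mu G^2/[2(1+\mu)]$.

**Theorem 5.** *For all particle numbers and all $\mu$, as $G\to\infty$,*

$$\mathcal R(G)=\frac{1+o(1)}{(N-1)!\,(N_\downarrow-1)!\,(N_\uparrow-1)!}\left[\frac{\mu G^2}{2(1+\mu)}\right]^{N-1}. \tag{13}$$

*Proof.* By monotonicity of the levels, $\mathcal R(G)$ differs by $O(1)$ from the number of eigenvalues of $H_\infty(-G)$ below $E_0$. We count these by Dirichlet–Neumann bracketing [20]. Cut the line into cells of length $L=G^{-1/2}$, with one cut at $0$. Particles in different cells do not interact, so each assignment of particles to cells is a separate problem.

With either boundary condition, the contact term is bounded by half the kinetic energy plus $CG^2$. Only cells with $|x|\le CG$ therefore matter, and each assignment has $O((GL)^N)$ states below $E_0$. Two classes of assignments are negligible:

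- Those occupying at most $N-2$ cells contribute $O((G/L)^{N-2}(GL)^N)=O(G^{2N-3})$.
- Those with no cell holding both components have no interaction. Only cells with $|x|\le C$ then matter, and the contribution is $O(L^{-N})=O(G^{N/2})$.

There remain the assignments with one light–heavy pair in one cell and all other particles alone. We replace the trap by its minimum or maximum on each cell, with error $o(G^2)$. A lone particle of mass $m$ has $(L/\pi)\sqrt{2mE_+}+O(1)$ states with kinetic energy below $E$, where $E_+=\max(E,0)$. We claim that the pair, without the trap, has

$$\frac L\pi\sqrt{2(1+\mu)(E+E_b)_+}+o(GL) \tag{14}$$

states below $E$, uniformly for $E\le E_0$ and for either boundary condition.

In mass-scaled coordinates the pair moves in a rectangle. The interaction acts on the diagonal, whose length is $L\sqrt{1+\mu}$. Cut out a strip of half-width $l=G^{-7/8}$ around the diagonal, and cut the ends off the strip. This leaves three kinds of pieces:

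- Two triangles without interaction. Their Neumann gap is of order $L^{-2}\gg E_0$, so each has at most one state below $E_0$.
- Two end pieces of size $O(l)$. By the form bound they have $O((Gl)^2)=o(GL)$ states.
- One separable rectangle of length $(1+o(1))L\sqrt{1+\mu}$. Since $Gl\to\infty$, its lowest transverse level is $-(1+o(1))E_b$. The next one is of order $l^{-2}\gg E_0$.

Neumann cuts give the upper bound in (14). The separable rectangle with Dirichlet conditions gives the lower bound.

After scaling positions and momenta by $G$, both bracketing sums over cells become Riemann sums. Coinciding cells form a vanishing fraction of the terms. The common limit is the classical phase-space count for one dimer and $N-2$ atoms with total oscillator energy at most $E_b$. Each of these $N-1$ oscillators has unit frequency and hence unit density of states, so the count is $E_b^{N-1}/(N-1)!$. Dividing by the permutations of identical unpaired atoms gives (13). ∎

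Each additional particle thus multiplies the number of crossings by a factor of order $g^2$. This gives a quantitative counterpart to the crowding of resonances with growing $N$ reported in [10].

## 7. Conclusion

We have derived the high-barrier dynamics of separated mass-imbalanced Fermi clouds for arbitrary particle numbers. The two-level behavior observed numerically for up to six particles holds for every $N$, outside a discrete set of couplings and the exceptional cases (10). The clouds then stay frozen for $t\ll\lambda^{N-\epsilon}$, for every $\epsilon>0$, and for $t\ll\lambda^N$ when the interaction is repulsive.

The particle numbers also matter qualitatively. Repulsive resonances are absent for $N\le3$, first appear at $N=4$, and carry a current at every mass ratio once the clouds are large enough. At mass ratio $3$, no repulsion freezes a single atom facing three or more atoms of the other kind.

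Our results are asymptotic in $\lambda$. They do not locate the resonances at the value $\lambda=4$ used in [10], and the six-atom resonance may lie outside the range of couplings examined there. We bound the splitting $\Delta$ only from above. We have not shown that the crossing for $|\mathbf2;\mathbf2\rangle$, or those counted in (13), are active. Initial states containing a pair, and unequal trap frequencies, remain open.
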